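\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\K{\mathcal{K}}
\newcommand\Fr{\mathcal{P}}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\slt{\mathfrak{sl}_2}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{On the differential-algebraic non-integrability\\ of the Halphen systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a non-constant local first integral of the cyclic Halphen
system in odd dimension $n$ satisfies no algebraic partial differential
equation with respect to any $n-3$ of the variables. For $n=3$ we determine
which towers of Picard--Vessiot extensions contain a non-constant first
integral. In particular, none of these systems has a non-constant
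Liouvillian first integral.
\end{abstract}

\section{Introduction}

A standard way to exclude rational first integrals of a polynomial system of
ODEs is to expand a hypothetical integral near a particular solution and to
examine its lowest order term. This idea underlies the Lagutinskii--Levelt
procedure described in \cite{MS95}, as well as the theories of Ziglin
\cite{Zig} and of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. To exclude
transcendental first integrals one has to control the rational first
integrals of all prolongations of the system, that is, its Galois groupoid
in the sense of Malgrange \cite{Mal}. This is much harder. The best known
non-linear cases in which it has been done are Painlev\'e equations
\cite{Cas,CL,CW,CD}.

Maciejewski and Strelcyn \cite{MS95} proved that every rational, and hence
every algebraic, first integral of the Halphen system \cite{Hal}
\begin{equation}\label{H3}
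\begin{aligned}
\dot x_1&=x_2x_3-x_1(x_2+x_3),\\
\dot x_2&=x_3x_1-x_2(x_3+x_1),\\
\dot x_3&=x_1x_2-x_3(x_1+x_2)
\end{aligned}
\end{equation}
is constant. This system is the case $n=3$ of the cyclic system
\begin{equation}\label{Hn}
\dot x_i=V_i(x)=-\sum_{j=0}^{n-1}(-1)^jx_{i+j}x_{i+j+1},
\qquad i\in\mathbb{Z}/n\mathbb{Z},\quad n\ge3\text{ odd},
\end{equation}
which can also be written as $\dot x_i+\dot x_{i+1}=-2x_ix_{i+1}$. The same
authors later extended their theorem on rational first integrals to all odd
dimensions \cite{MS96}.\footnote{We quote the form \eqref{Hn} of their
generalized system from memory. No result of \cite{MS96} is used below.}

Here we consider all first integrals of \eqref{Hn}, including local and
multi-valued ones. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$ be odd, and let $F$ be a non-constant first integral of
\eqref{Hn}, meromorphic on some domain in $\C^n$. Choose any $n-3$ of the
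variables $x_1,\dots,x_n$. Then $F$ and its partial derivatives of all
orders with respect to the chosen variables are algebraically independent
over $\C(x_1,\dots,x_n)$.
\end{theorem}

For $n=3$ no variable is chosen, and this is exactly the theorem of
\cite{MS95}. For $n\ge5$ it implies that $F$ satisfies no algebraic
differential equation in any single variable $x_i$. Hence $F$ lies in no
differential field of finite transcendence degree over $\C(x_1,\dots,x_n)$.
It therefore cannot be built from rational functions by finitely many
algebraic operations, quadratures and substitutions into solutions of
algebraic ODEs, such as hypergeometric, elliptic, modular or Painlev\'e
functions. We shall see that for $n\ge5$ the number $n-3$ cannot be
increased.

The case $n=3$ is exceptional, because \eqref{H3} has two first integrals
expressed by complete elliptic integrals \cite{CH,Tsi}. Our second result
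says that these special functions cannot be avoided. Let $K$ be any branch
of
\[
{}_2F_1\Bigl(\frac12,\frac12;1;\frac{x_2-x_3}{x_1-x_3}\Bigr).
\]

\begin{theorem}\label{three}
A finite tower of Picard--Vessiot extensions of $\C(x_1,x_2,x_3)$ contains a
non-constant first integral of \eqref{H3} if and only if it contains $K^2$.
In particular, every Liouvillian first integral of \eqref{H3} is constant.
\end{theorem}

To prove Theorem~\ref{main} we write \eqref{Hn} as a non-autonomous
Hamiltonian system in dimension $n-3$ which drives a linear system of rank
two. We then show that this structure is all that the flow preserves
(Lemma~\ref{prol}); in Malgrange's language, we determine the transverse
part of the Galois groupoid. For this we expand the prolonged system near a
copy of \eqref{H3} contained in \eqref{Hn}. The idea of bounding a Galois
groupoid from below by a degeneration, or by variational equations, is taken
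from Casale \cite{Cas}, Casale--Weil \cite{CW} and Casale--Davy \cite{CD}.

Let us place the theorems among the results obtained since \cite{MS95}.
Formal and analytic first integrals of \eqref{H3} at the origin were treated
by Valls \cite{Val}, formal and Darboux first integrals of a deformation of
\eqref{H3} by Llibre and Valls \cite{LV}, and polynomial symmetries by
Tsygvintsev \cite{Tsy}. The $\slt$ symmetry, which goes back to Halphen, was
studied in depth by Guillot \cite{Gui}. Tsiganov \cite{Tsi} uses it to
define systems of Halphen type in dimension $n$, and leaves the nature of
their first integrals open. The transcendence theorems of \cite{Nis,FS,CFN}
concern the solutions of third order equations related to \eqref{H3}, rather
than first integrals. General criteria for Liouvillian first integrals are
given in \cite{Sin,KSS}; in view of them the last sentence of
Theorem~\ref{three} is to be expected, and the point of that theorem is the
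criterion for arbitrary towers. For \eqref{Hn} with $n\ge5$ we know of no
earlier result that goes beyond \cite{MS96}.

Section~2 collects the facts we need on differential fields and on
prolongations. Both theorems are proved in Section~3.

\section{Algebraic preliminaries}

Our differential fields consist of meromorphic functions on a domain in
$\C^n$, contain $\C(x)=\C(x_1,\dots,x_n)$, and are closed under all
$\partial_i=\partial/\partial x_i$. The domain may be shrunk whenever
necessary. An extension $L'/L$ is a \emph{Picard--Vessiot} (PV) extension if
it is generated by the entries of an invertible matrix $Z$ such that all
$(\partial_iZ)Z^{-1}$ have entries in $L$. Its Galois group acts on $Z$ by
right multiplication by constant matrices. A \emph{tower} is a chain
$\C(x)=L_0\subset\dots\subset L_m$ of PV extensions. A function is
\emph{Liouvillian} if it is obtained from $\C(x)$ by successively adjoining
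algebraic elements, primitives of closed $1$-forms, and exponentials of such
primitives. Every Liouvillian function lies in a tower whose Galois groups
are finite or commutative.

We use the following known facts. For the first four see \cite{Kol} and
\cite[Chapter~1 and Appendix~D]{vPS}; the last one is contained in
\cite[Theorem~1.4]{Bon}.
\begin{enumerate}
\item\label{stable}
If $L'/L$ is a PV extension with group $G$, and $\Lambda$ is a $G$-stable
intermediate differential field, then $\Lambda/L$ is a PV extension whose
group is the image of $G$.
\item\label{lie}
The Lie algebra of $G$ is the algebra of those derivations of $L'$ which
vanish on $L$ and commute with all $\partial_i$.
\item\label{compos}
If $L'/L$ and $L''/L$ are PV extensions, then so is $L'L''/L'$. Its group is
a normal subgroup of $\Gal(L''/L)$, and the factor group is a quotient of
$\Gal(L'/L)$.
\item\label{disj}
Let $D$ be a derivation of a field $L'$ which preserves a subfield $L$. Then
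$L$ and $\ker D$ are linearly disjoint over $L\cap\ker D$.
\item\label{bonnet}
If a regular vector field on an irreducible complex affine variety has no
non-constant rational first integral, then the trajectory of every point
outside a countable union of proper subvarieties is Zariski dense. By
analytic continuation, so is every arc of such a trajectory.
\end{enumerate}

An important role is played by the linear system
\begin{equation}\label{leg}
\frac{dy}{d\mu}=M_0\,y,\qquad
M_0=\begin{pmatrix}0&-\dfrac1{2\mu(1+\mu)}\\[3mm]
\dfrac12&0\end{pmatrix}.
\end{equation}
Its first component satisfies $(\mu(1+\mu)y_1')'+y_1/4=0$. This is
Legendre's equation for the complete elliptic integrals, with the solutions
${}_2F_1(\frac12,\frac12;1;-\mu)$ and ${}_2F_1(\frac12,\frac12;1;1+\mu)$. In
a suitable basis its monodromy group has finite index in
$\SL(\mathbb{Z})$, so its Galois group over $\C(\mu)$ is $\SL=\SL(\C)$.

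Fix a fundamental matrix $\Phi$ of \eqref{leg} on a small disc, with
$\det\Phi=1$. The field $\K=\C(\mu,\Phi)$ is then the function field of
$\SL$ over $\C(\mu)$. For $c\in\slt=\slt(\C)$ let $\delta_c$ be the
derivation of $\K$ over $\C(\mu)$ given by
\begin{equation}\label{delta}
\delta_c\Phi=\Phi c .
\end{equation}
These derivations commute with $d/d\mu$, they satisfy
$[\delta_c,\delta_{c'}]=\delta_{[c,c']}$, and their common kernel is
$\C(\mu)$.

We next describe the prolongations. Let $r\ge1$, and let $\T=(\C^*)^{2r}$
have coordinates $w=(a_1,\dots,a_r,b_1,\dots,b_r)$ and the Poisson bracket
\begin{equation}\label{bracket}
\{a_i,a_j\}=\{b_i,b_j\}=0,\qquad
\{a_i,b_j\}=\begin{cases}a_ib_j,&i\le j,\\0,&i>j.\end{cases}
\end{equation}
In logarithmic coordinates this bracket is constant and non-degenerate. Thus
$\T$ is symplectic, and multiplication by any element of $\T$ is a
symplectic map. For a function $f(w)$ and an $\slt$-valued function $m(w)$
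define vector fields on $\T\times\C^2$ by
\[
X_f=\{\,\cdot\,,f\},\qquad Y_m=(my)\cdot\partial_y .
\]
They satisfy
\begin{equation}\label{comm}
[X_f,X_{f'}]=X_{\{f',f\}},\qquad [X_f,Y_m]=Y_{\{m,f\}} .
\end{equation}
We call the fields $X_f+Y_m$ \emph{admissible}. A local map $\psi=(h,g)$ of
the form
\[
\psi(w,y)=(h(w),\,g(w)y)
\]
is called \emph{admissible} if $h$ is a symplectic local biholomorphism and
$g$ is holomorphic with values in $\SL$. The flow of an admissible field,
which may depend on time, consists of admissible maps.

A \emph{frame} of order $k\ge1$ is the $k$-jet at $\one=(1,\dots,1)$ of an
admissible pair $(h,g)$. We say that it lies over $h(\one)$. The frames over
$\one$ form a connected linear algebraic group, an extension of
$\mathrm{Sp}_{2r}\times\SL$ by a unipotent group. The set $\Fr_k$ of all
frames is the product of $\T$ and this group. So it is a smooth irreducible
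affine variety, with the Taylor coefficients of $h$ and $g$ as coordinates.

Admissible maps act on frames by composition. Hence an admissible field
$\xi$ induces a vector field $\widehat\xi$ on $\Fr_k$, its
\emph{prolongation}. Prolongation is linear and preserves Lie brackets. The
value of $\widehat\xi$ at a frame over $p$ depends only on the $k$-jet of
$\xi$ at $p$, and every tangent vector to $\Fr_k$ at that frame is obtained
in this way.

\section{Proofs of the theorems}

Write $n=2r+3$, and put
\[
d_H=\sum_iV_i\partial_i,\qquad E=\sum_ix_i\partial_i,\qquad
T=\sum_i\partial_i,\qquad u_i=x_{i+1}-x_{i-1}.
\]
From $V_i+V_{i+1}=-2x_ix_{i+1}$, and since $n$ is odd, we get
\begin{equation}\label{darb}
d_H(u_i)=-2x_iu_i,\qquad T(V_i)=-2x_i .
\end{equation}
Let $u=u_{n-1}$. We introduce the variables
\begin{equation}\label{vars}
\mu=\frac{u_1}{u},\quad a_i=\frac{u_{2i}}{u},\quad
b_i=\frac{u_{2i+1}}{u_1}\quad(1\le i\le r),\quad
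y_1=\sqrt u,\quad y_2=\frac{x_{n-1}}{\sqrt u},
\end{equation}
and the abbreviations
\begin{gather*}
s_i=a_1+\dots+a_i,\qquad \sigma_i=b_i+\dots+b_r,\qquad
q=\sum_{i\le j}a_ib_j=\sum_ia_i\sigma_i=\sum_jb_js_j,\\
A=1+\sum_ia_i,\qquad B=1+\sum_ib_i,\qquad S=A+\mu B .
\end{gather*}
Telescoping sums of the $u_i$ give
\begin{equation}\label{diffs}
\begin{gathered}
x_{2i+1}-x_1=us_i,\qquad x_{n-1}-x_{2i}=u\mu\sigma_i,\\
x_{n-1}-x_n=u\mu B,\qquad x_{n-1}-x_1=uS .
\end{gathered}
\end{equation}
As $u=y_1^2$ and $x_{n-1}=y_1y_2$, all $x_i$ are polynomials in
$(\mu,w,y)$. So \eqref{vars} are local coordinates wherever
$u_1\cdots u_n\ne0$, and there $\mu S\ne0$. In these coordinates
\begin{equation}\label{ET}
E=\tfrac12(y_1\partial_{y_1}+y_2\partial_{y_2}),\qquad
T=y_1^{-1}\partial_{y_2}.
\end{equation}

By \eqref{darb}, the polynomial $V_{n-1}+x_{n-1}^2$ is annihilated by $T$.
It can therefore be computed at $x_{n-1}=0$, where by \eqref{diffs} it
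equals
\[
x_nx_1+\sum_{i=1}^rx_{2i}u_{2i}=u^2\mu(BS-q).
\]
Together with \eqref{darb} and \eqref{diffs} this yields
\begin{gather*}
\dot\mu=2u\mu S,\qquad \dot a_i=2u\mu\sigma_ia_i,\qquad
\dot b_i=-2us_ib_i,\\
\dot y_1=-uy_2,\qquad \dot y_2=u\mu(BS-q)y_1 .
\end{gather*}
For the bracket \eqref{bracket} we have
$X_A=-\sum_j b_js_j\partial_{b_j}$ and
$X_B=\sum_i a_i\sigma_i\partial_{a_i}$. Hence $d_H=2u\mu S\,D$, where
\begin{equation}\label{D}
D=\partial_\mu+\frac{X_A+\mu X_B}{\mu S}+Y_M,\qquad
M=\begin{pmatrix}0&-\dfrac1{2\mu S}\\[3mm]
\dfrac B2-\dfrac q{2S}&0\end{pmatrix}.
\end{equation}
The middle term of $D$ is the Hamiltonian field of $\mu^{-1}\log S$. Thus
$D-\partial_\mu$ is an admissible field depending on the time $\mu$. For
$r=0$ the variables $w$ are absent and \eqref{D} reduces to \eqref{leg}.
Until the proof of Theorem~\ref{three} we assume that $r\ge1$.

The matrix $M$ differs from $M_0$ already in the first order in $w$. We
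remove this difference by the substitution
\begin{equation}\label{gauge}
y=\Gamma z,\qquad \Gamma=\diag(A^{-1/2},A^{1/2})\,\Phi(\mu B/A).
\end{equation}
The matrix $\Gamma$ is holomorphic near $w=0$, has determinant $1$, and its
Taylor coefficients in $w$ have entries in $\K$. Put $J=\diag(1,-1)$,
$e=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and
$M_1=M+\frac q{2S}e$. Regarding $\Gamma$ as a function of $\mu,A,B$, we find
from \eqref{leg} that
\[
\partial_\mu\Gamma=M_1\Gamma,\qquad
\partial_A\Gamma=-\Bigl(\frac J{2A}+\frac\mu AM_1\Bigr)\Gamma,\qquad
\partial_B\Gamma=\frac\mu BM_1\Gamma .
\]
Since $DA=q/S$ and $DB=-q/(\mu S)$, it follows that
\begin{equation}\label{Dz}
Dz=q\,\Gamma^{-1}\Bigl(\frac J{2AS}-\frac e{2S}+\frac{M_1}{AB}\Bigr)\Gamma z
=q\,\bigl(N+O(w)\bigr)z,
\end{equation}
where
\[
N=\Phi^{-1}N_0\Phi,\qquad
N_0=\frac{J-e}{2(1+\mu)}+M_0
=\frac1{2(1+\mu)}\begin{pmatrix}1&-1/\mu\\ \mu&-1\end{pmatrix}.
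\]

Our first lemma shows that the second order term $qN$ cannot be removed in a
similar way. A prime on a function of $\mu$ denotes $d/d\mu$.

\begin{lemma}\label{prim}
Let $G\in\K$ and $c\in\slt$. If $G'-\tr(cN)\in\C(\mu)$, then $c=0$ and
$G\in\C(\mu)$.
\end{lemma}

\begin{proof}
Assume that $c\ne0$. For $\alpha,\beta\in\slt$ we have
$\delta_\alpha N=[N,\alpha]$, and so
\[
\delta_\alpha\tr(\beta N)=\tr([\alpha,\beta]N).
\]
Hence the elements $\beta$ for which $\tr(\beta N)$ has a primitive in $\K$
form an ideal of $\slt$. Applying $\delta_\alpha$ to the hypothesis, we see
that this ideal contains all $[\alpha,c]$. So it is the whole of $\slt$.

The pairs $(\beta,U)\in\slt\times\K$ with $U'=\tr(\beta N)$ thus form a
four-dimensional $\slt$-module, with the action
$\alpha\cdot(\beta,U)=([\alpha,\beta],\delta_\alpha U)$. It projects onto
the adjoint module. By complete reducibility the projection has an
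equivariant linear section $\beta\mapsto(\beta,\tr(\beta Q))$, where $Q$ is
a traceless matrix over $\K$. This means that $Q'=N$ and
$\delta_\alpha Q=[Q,\alpha]$ for all $\alpha$. The matrix
$Q_0=\Phi Q\Phi^{-1}$ is then annihilated by all $\delta_\alpha$. So it is
rational in $\mu$, and it satisfies
\[
Q_0'=[M_0,Q_0]+N_0 .
\]

Let $\varphi$ be the solution of \eqref{leg} with components
$\varphi_1={}_2F_1(\frac12,\frac12;1;1+\mu)$ and
$\varphi_2=-2\mu(1+\mu)\varphi_1'$. It is holomorphic at $\mu=-1$, where
$\varphi_1=1$ and $\varphi_2=0$. Since $\tr M_0=0$,
\[
\bigl(\det(\varphi,Q_0\varphi)\bigr)'=\det(\varphi,N_0\varphi)
=\frac{(\mu\varphi_1-\varphi_2)^2}{2\mu(1+\mu)} .
\]
The right side has residue $-1/2$ at $\mu=-1$, whereas the left side is the
derivative of a function meromorphic at that point. This contradiction shows
that $c=0$.

Now $G'\in\C(\mu)$, so every $\delta_\alpha G$ is a constant. Then
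$\delta_{[\alpha,\beta]}G=0$ for all $\alpha,\beta$. As commutators span
$\slt$, we get $G\in\C(\mu)$.
\end{proof}

Next we show that the lowest order terms of the system generate all
admissible fields.

\begin{lemma}\label{gen}
Let $\mathfrak g$ be the complex Lie algebra generated by $X_A$, $X_B$ and
the fields $Y_{qc}$, $c\in\slt$. Let $p\in\T$ be a point at which
$s_1,\dots,s_r$ are distinct and $\sigma_1,\dots,\sigma_r$ are distinct.
Then, for every $k$, each $k$-jet of an admissible field at $p$ is the jet
of an element of $\mathfrak g$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of formal power series at $p$, with the
topology defined by its maximal ideal. The Poisson bracket is continuous, so
the closure $\mathfrak h\subset\mathcal O$ of the Lie algebra generated by
$1,A,B$ is a Lie algebra. For $l\ge0$ we have
\[
X_A^l(B-1)=(-1)^l\sum_jb_js_j^l .
\]
Hence $\sum_jb_jP(s_j)\in\mathfrak h$ for every polynomial $P$. We may
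choose $P$ equal to $1$ at $s_j(p)$ and to $0$ at the other points $s_i(p)$,
up to any prescribed order. It follows that each $b_j$ belongs to
$\mathfrak h$. In the same way, the identity
$X_B^l(A-1)=\sum_ia_i\sigma_i^l$ shows that each $a_i$ belongs to
$\mathfrak h$.

For a monomial $a^\alpha b^\beta$ we have
\begin{align*}
\{a_i,a^\alpha b^\beta\}&=(\beta_i+\dots+\beta_r)\,a_i\,a^\alpha b^\beta,\\
\{a^\alpha b^\beta,b_j\}&=(\alpha_1+\dots+\alpha_j)\,b_j\,a^\alpha b^\beta .
\end{align*}
Starting from $b_r$, the first formula gives $a^\alpha b_r\in\mathfrak h$
for all $\alpha$. The second one then gives all monomials divisible by
$a_1b_r$. As $a_1b_r$ is a unit of $\mathcal O$, these monomials span a
dense subspace. Thus $\mathfrak h=\mathcal O$.

By \eqref{comm}, the closure of $\mathfrak g$ contains $X_f$ and
$[X_f,Y_{qc}]=Y_{\{q,f\}c}$ for all $f\in\mathcal O$. Since
$\partial q/\partial b_1=a_1\ne0$, the vector field $\{q,\cdot\,\}$ does not
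vanish at $p$. Therefore every element of $\mathcal O$ has the form
$\{q,f\}$, and the closure of $\mathfrak g$ also contains all $Y_m$.
\end{proof}

Prolonging $D-\partial_\mu$ for each $\mu$ and adding $\partial_\mu$, we
obtain a rational vector field $\widehat D$ on $\C\times\Fr_k$, regular
where $\mu S\ne0$. Its trajectories describe the transport of frames by the
flow of $D$. The following lemma is the main step.

\begin{lemma}\label{prol}
For every $k\ge1$, all rational first integrals of $\widehat D$ on
$\C\times\Fr_k$ are constant.
\end{lemma}

\begin{proof}
Make the substitution \eqref{gauge}, and then replace $w$ by
$\varepsilon w$, where $\varepsilon\ne0$ is small. For fixed $\mu$ both
changes are admissible maps. On frames they amount to the substitution
\begin{equation}\label{subst}
(h,g)\longmapsto\bigl(\varepsilon h,\ \Gamma(\mu,\varepsilon h)\,g\bigr).
\end{equation}
By \eqref{D} and \eqref{Dz}, the field $D$ becomes
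$\partial_\mu+\varepsilon\xi_1+\varepsilon^2\xi_2+\cdots$, with admissible
coefficients
\[
\xi_1=\frac{X_A+\mu X_B}{\mu(1+\mu)},\qquad \xi_2=X_{f_2}+Y_{qN}.
\]
Here $f_2$ is the quadratic part in $w$ of $\mu^{-1}\log S$; its
coefficients are rational in $\mu$.

Suppose that $R$ is a non-constant rational first integral of $\widehat D$.
It is a quotient of two polynomials in $\mu$ and the Taylor coefficients of
$h$ and $g$. Under \eqref{subst} each of them becomes a locally convergent
power series in $\varepsilon$ with coefficients in $\K\otimes\C[\Fr_k]$.
These series are non-zero, because \eqref{subst} is locally invertible for
$\varepsilon\ne0$. So $R$ becomes a Laurent series
\[
\varepsilon^dR_d+\varepsilon^{d+1}R_{d+1}+\cdots,\qquad R_d\ne0,
\]
with coefficients in the field of fractions of $\K\otimes\C[\Fr_k]$. By
\eqref{subst}, $R_j$ is homogeneous of degree $j$ in $h$. In particular
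$R_d$ can be a constant only if $d=0$. Subtracting that constant from $R$,
we may assume that $R_d\notin\C$.

The three lowest orders of the equation $\widehat DR=0$ are
\begin{align}
\partial_\mu R_d&=0,\label{o0}\\
\partial_\mu R_{d+1}+\widehat\xi_1R_d&=0,\label{o1}\\
\partial_\mu R_{d+2}+\widehat\xi_1R_{d+1}+\widehat\xi_2R_d&=0.\label{o2}
\end{align}
Evaluated at a frame outside a proper subvariety of $\Fr_k$, they become
identities in $\K$.

By \eqref{o0}, $R_d\in\C(\Fr_k)$. So $\widehat\xi_1R_d$ is rational in
$\mu$, with residues $\widehat X_AR_d$ at $\mu=0$ and
$\widehat X_BR_d-\widehat X_AR_d$ at $\mu=-1$. By \eqref{o1} and
Lemma~\ref{prim} it has a rational primitive, so both residues vanish:
\[
\widehat X_AR_d=\widehat X_BR_d=0 .
\]
Now \eqref{o1} gives $R_{d+1}\in\C(\Fr_k)$. Hence the terms
$\widehat\xi_1R_{d+1}$ and $\widehat X_{f_2}R_d$ in \eqref{o2} are rational
in $\mu$. At a general frame we are left with
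\[
\partial_\mu R_{d+2}+\ell(N)\in\C(\mu),
\]
where $\ell$ is the linear form on $\slt$ given by
$\ell(c)=\widehat Y_{qc}R_d$. The trace form on $\slt$ is non-degenerate, so
Lemma~\ref{prim} implies that $\ell=0$.

Thus $R_d$ is annihilated by the prolongations of all generators of
$\mathfrak g$, and therefore of all its elements. By Lemma~\ref{gen} these
prolongations span the tangent space of $\Fr_k$ at a general point. So $R_d$
is constant, contrary to our assumption.
\end{proof}

The last lemma allows the variables in Theorem~\ref{main} to be chosen
arbitrarily.

\begin{lemma}\label{minor}
Any $n-3$ of the fields $\partial_i$, together with $d_H$, $E$ and $T$, are
linearly independent over $\C(x)$.
\end{lemma}

\begin{proof}
Otherwise there are distinct indices $i,j,l$ such that
\[
(V_i-V_j)(x_i-x_l)=(V_i-V_l)(x_i-x_j).
\]
Then $x_i-x_j$ divides $V_i-V_j$, $x_i-x_l$ divides $V_i-V_l$, and the two
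quotients are equal.

As $n$ is odd, every pair of distinct indices can be written as
$\{\nu,\nu+m\}$ with $m$ even and $2\le m\le n-1$. We have
\[
V_\nu-V_{\nu+m}=-2\sum_{s=0}^{m-1}(-1)^sx_{\nu+s}x_{\nu+s+1}.
\]
For $m\ge4$ the monomial $x_{\nu+1}x_{\nu+2}$ survives the substitution
$x_{\nu+m}=x_\nu$, so this polynomial is not divisible by
$x_\nu-x_{\nu+m}$. For $m=2$ the quotient is $-2x_{\nu+1}$, and it
determines the pair. Hence $\{i,j\}=\{i,l\}$, a contradiction.
\end{proof}

We are now ready to prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n=3$ is the theorem of \cite{MS95}, and it also follows from
Theorem~\ref{three}. Let $n\ge5$. We write $\partial^\alpha$ for derivatives
with respect to the $n-3=2r$ chosen variables. Suppose that
\begin{equation}\label{rel}
P\bigl(x,\,F,\,(\partial^\alpha F)_{1\le|\alpha|\le k}\bigr)=0
\end{equation}
for some $k\ge1$ and some non-zero polynomial $P$.

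Consider the points at which $F$ is holomorphic, $dF\ne0$,
$u_1\cdots u_n\ne0$, and the value $F_0$ of $F$ is such that the polynomial
$P_0=P(\,\cdot\,,F_0,\,\cdot\,)$ is non-zero. The last condition excludes
only finitely many values, so these points form a non-empty open set. By
Lemma~\ref{prol}, fact~\ref{bonnet} and Baire's theorem, the points of
$\C\times\Fr_k$ whose trajectories are Zariski dense form a dense set in the
usual topology. We can therefore choose a point $(\mu_0,w_0,y^0)$ of the
open set above, and an admissible germ $\psi_0=(h_0,g_0)$ with
$h_0(\one)=w_0$, such that the trajectory of $\widehat D$ through
$(\mu_0,j^k\psi_0)$ is Zariski dense. Put
\[
z^0=g_0(\one)^{-1}y^0,\qquad f=F(\mu_0,\,\cdot\,)\circ\psi_0 .
\]
Then $z^0\ne0$, and at the point $(\one,z^0)$ we have $f=F_0$ and $df\ne0$.

Let $\mu_1\in\C$, let $\psi$ be any admissible germ at $\one$, and put
$\pi=(\mu_1,\psi(\one,z^0))$. If $\mu S\ne0$ at $\pi$, there is a unique
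germ $F_{\mu_1,\psi}$ at $\pi$ of a first integral of $D$ which equals
$f\circ\psi^{-1}$ on the hyperplane $\mu=\mu_1$. Its value at $\pi$ is
$F_0$. Its $k$-jet at $\pi$ depends rationally on $(\mu_1,j^k\psi)$, because
derivatives with respect to $\mu$ can be eliminated by means of the equation
$DF_{\mu_1,\psi}=0$. As $z^0\ne0$, every general point occurs as $\pi$. We
thus obtain a rational map
\[
\Theta(\mu_1,j^k\psi)=
\bigl(x(\pi),\,(\partial^\alpha F_{\mu_1,\psi}(\pi))_{1\le|\alpha|\le k}\bigr)
\]
on $\C\times\Fr_k$, regular at $(\mu_0,j^k\psi_0)$.

If $\psi$ is the result of transporting $\psi_0$ by the flow of $D$ from
$\mu_0$ to a nearby $\mu_1$, then $F_{\mu_1,\psi}$ is a germ of $F$. By
\eqref{rel}, $P_0\circ\Theta$ vanishes on an arc of a Zariski dense
trajectory. Hence $P_0\circ\Theta=0$. To reach a contradiction it remains to
show that $\Theta$ is dominant.

Fix a general point $\pi=(\mu_1,w_1,y^1)$. Let $\Sigma$ be the germ at $\pi$
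of the $2r$-dimensional affine subspace along which only the chosen
variables vary. Project $\Sigma$ along the trajectories of $D$ to the
hyperplane $\mu=\mu_1$. By Lemma~\ref{minor} and \eqref{ET}, $\Sigma$ is
transversal to the span of $D$, $\partial_{y_1}$ and $\partial_{y_2}$.
Therefore the projection identifies $\Sigma$ with a graph $y=\rho(w)$ over a
neighbourhood of $w_1$, where $\rho(w_1)=y^1\ne0$. A first integral takes
the same values at corresponding points of $\Sigma$ and of this graph.

Let $\chi$ be any germ of a holomorphic function on $\Sigma$ with
$\chi(\pi)=F_0$ and $d\chi(\pi)\ne0$. We regard it as a function of $w$.
Since $df(\one,z^0)\ne0$, there is a holomorphic germ
$\zeta\colon(\T,\one)\to(\C^2,z^0)$ such that $f_1(w)=f(w,\zeta(w))$ has a
non-zero differential at $\one$. By Darboux's theorem, each of the functions
$f_1-F_0$ and $\chi-F_0$ is the first member of a system of canonical
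coordinates. So there is a symplectic germ $h\colon(\T,\one)\to(\T,w_1)$
with $\chi\circ h=f_1$. The vectors $\zeta$ and $\rho\circ h$ do not vanish,
so there is also a holomorphic germ $g$ with values in $\SL$ such that
$g\zeta=\rho\circ h$.

The admissible germ $\psi=(h,g)$ maps the graph of $\zeta$ onto the graph of
$\rho$, and by construction $F_{\mu_1,\psi}|_\Sigma=\chi$. Thus, over a
general point $x$, the image of $\Theta$ contains every collection of
derivatives whose first order part is non-zero. So $\Theta$ is dominant, and
$P_0=0$, contrary to the choice of $F_0$.
\end{proof}

The number $n-3$ is optimal for $n\ge5$. Indeed, \eqref{D} has non-constant
local first integrals which depend only on $\mu$ and $w$. By \eqref{ET} they
are annihilated by $d_H$, $E$ and $T$. Given any $n-2$ of the variables,
some non-zero combination of these three fields over $\C(x)$ involves only
derivatives with respect to those variables.

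\begin{proof}[Proof of Theorem~\ref{three}]
Now $r=0$, $-\mu=(x_2-x_3)/(x_1-x_3)$ and $D=\partial_\mu+Y_{M_0}$. The
components of $\eta=\Phi^{-1}y$ are first integrals, and in the coordinates
$(\mu,\eta_1,\eta_2)$ we have $D=\partial_\mu$. The function $K$ is a
non-zero linear combination of the entries of the first row of $\Phi$.

Let $L_0\subset\dots\subset L_m$ be a tower, and let
$G_i=\Gal(L_i(\Phi)/L_i)$. Then $G_0=\SL$, and by fact~\ref{compos} each
$G_{i+1}$ is normal in $G_i$. So either $G_m\subset\{\pm1\}$ or $G_m=\SL$.
By the same fact, the second case occurs if all groups of the tower are
finite or commutative.

If $G_m\subset\{\pm1\}$, then all products of two entries of $\Phi$ lie in
$L_m$. The products $y_iy_j$ are rational in $x$. Hence $L_m$ contains both
$K^2$ and the non-constant first integral $\eta_1^2$.

Assume that $G_m=\SL$. Then $K^2\notin L_m$, and we must show that all first
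integrals in $L_m$ are constant. We adjoin $y_1$ to all $L_i$, so that
$L_0=\C(\mu,y_1,y_2)$; by fact~\ref{compos} all $G_i$ remain equal to $\SL$.
Formula \eqref{delta} now defines derivations $\delta_c$ of $L_m(\Phi)$ over
$L_m$. They commute with all $\partial_j$, and $\delta_c\eta=-c\eta$. Put
\[
\theta_c=\delta_c+(c\eta)\cdot\partial_\eta .
\]
These derivations annihilate $\mu$, $\eta_1$ and $\eta_2$. Each of the
derivations $[\theta_c,D]$, $[\theta_c,\partial_{\eta_j}]$ and
$[\theta_c,\theta_{c'}]-\theta_{[c,c']}$ is a linear combination of
$\partial_1,\partial_2,\partial_3$ which annihilates the coordinates
$\mu,\eta_1,\eta_2$. So all of them are zero.

Let $C_i$ be the field of first integrals in $L_i(\Phi)$. We claim that
$C_i=\C(\eta)$ for all $i$. For $i=0$ this is clear, because
$L_0(\Phi)=\K(\eta)$. Suppose that it holds for some $i<m$, and let
\[
G=\Gal\bigl(L_{i+1}(\Phi)/L_i(\Phi)\bigr),\qquad
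\Lambda=L_i(\Phi)\,C_{i+1}.
\]
The field $C_{i+1}$ is stable under $G$, under $\partial_{\eta_j}$ and under
$\theta_c$. By fact~\ref{stable}, $\Lambda$ is a PV extension of
$L_i(\Phi)$, whose group $\overline G$ is the image of $G$. By
fact~\ref{disj}, $L_i(\Phi)$ and $C_{i+1}$ are linearly disjoint over
$\C(\eta)$. Hence there is a derivation $\tilde\theta_c$ of $\Lambda$ which
vanishes on $L_i(\Phi)$ and agrees with $\theta_c$ on $C_{i+1}$. It commutes
with $D$ and $\partial_{\eta_j}$, and therefore with all $\partial_j$. By
fact~\ref{lie} it belongs to the Lie algebra of $\overline G$.

The elements of $G$ preserve $L_{i+1}$ and fix $\Phi$, so they commute with
$\delta_c$. They also commute with $(c\eta)\cdot\partial_\eta$. Thus
$\tilde\theta_c$ commutes with $\overline G$, and so it is central in the
Lie algebra of $\overline G$. The map $c\mapsto\tilde\theta_c$ is then a
homomorphism from $\slt$ to a commutative Lie algebra, and must vanish. We
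conclude that
\begin{equation}\label{same}
\delta_c=-(c\eta)\cdot\partial_\eta\quad\text{on }C_{i+1}.
\end{equation}

An element of $C_{i+1}$ can be written both as $\phi(\eta)$, with $\phi$
meromorphic, and as $R(x,\Phi)$, where $R$ is a rational function on $\SL$
with coefficients in $L_{i+1}$. Fix a general point $x$. Iterating
\eqref{same}, we see that $R(x,\Phi\exp(\tau c))$ and
$\phi(\exp(-\tau c)\eta)$ have the same Taylor series in $\tau$. Hence
\[
\phi(\gamma^{-1}\eta(x))=R(x,\Phi(x)\gamma)
\]
for all $\gamma\in\SL$ close to the identity. The right side is rational in
$\gamma$, and the map $\gamma\mapsto\gamma^{-1}\eta(x)$ from $\SL$ to $\C^2$
has a rational section through the identity. So $\phi$ is rational, which
proves the claim.

Finally, let $F\in L_m$ be a first integral. By the claim $F\in\C(\eta)$.
Since $F\in L_m$, we have $0=\delta_cF=-(c\eta)\cdot\partial_\eta F$ for all
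$c\in\slt$. For $\eta\ne0$ the vectors $c\eta$ span $\C^2$, so $F$ is
constant.
\end{proof}

\end{document}
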